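\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}

\title{Four unitriangular factors for arithmetic Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over any ring of $S$-integers in a number field, the shortest unitriangular factorization of a simply connected Chevalley group of rank at least $93$ has length exactly four. This covers $\Sp_{2n}(\Z)$ and the split spin groups, and the same holds over global function fields above an absolute bound on the rank.
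\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of triangular matrices needed to write an element of an arithmetic group. Let $K$ be a global field, and let $S$ be a finite nonempty set of places containing all the archimedean ones. We call the ring $R$ of $S$-integers of $K$ an {\bf arithmetic ring}. Let $G$ be the simply connected Chevalley group of an irreducible root system of rank $l$, and let $U,U^-\subset G(R)$ be the subgroups generated by the positive and by the negative root elements. A {\bf unitriangular factorization} of length $k$ is an equality
$$
G(R)=U\,U^-\,U\,U^-\cdots
$$
with $k$ factors. The problem of finding the shortest one, over $\Z$ and over other arithmetic rings, is raised by Vavilov, Smolensky and Sury \cite{VSS}. Earlier results are of two kinds.

First, the answer is known for rings of {\bf stable rank one}, such as fields and semilocal rings, where four factors always suffice \cite{VSS}. For $\SL_2$ this property forces stable rank one, so over an arithmetic ring $\SL_2$ needs at least five factors. The group $\SL_2(\Z)$ has no unitriangular factorization at all.

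Second, the theory of {\bf bounded generation} gives upper bounds over arithmetic rings. For $l\ge 2$ a factorization exists by the work of Carter--Keller \cite{CK} and Tavgen \cite{T} in the number field case. By Kunyavskii--Plotkin--Vavilov \cite{KPV} (see also \cite{Tr}) the length is bounded independently of $R$. If $K$ is a number field and $R$ has infinitely many units, then Morgan--Rapinchuk--Sury \cite{MRS} and Tavgen's rank reduction give length at most ten. For $\Z[1/p]$ Vsemirnov \cite{Vs} obtains five. Dennis and Vaserstein \cite{DV} showed that six factors suffice for $\SL_n(\Z)$ when $n$ is large. To our knowledge, the published bounds for $\Sp_{2n}(\Z)$ are those inherited from groups of small rank, and they are far larger.

The following theorem gives the exact answer in large rank, for all types and all arithmetic rings.

\begin{theorem}
\label{thm: main}
Let $R$ be an arithmetic ring with fraction field $K$.

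a) If $K$ is a number field and $l\ge 93$, then
\begin{equation}
\label{eq: four}
G(R)=U\,U^-\,U\,U^-.
\end{equation}
If moreover $R$ has infinitely many units, then $l\ge 15$ is enough.

b) There is an absolute constant $l_0$ such that \eqref{eq: four} holds whenever $K$ is a function field and $l\ge l_0$.

c) For $n\ge 4$, every element of $\Sp_{2n}(R)$ has the form
$$
\begin{pmatrix}1&S_1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\S_2&1\end{pmatrix}
\begin{pmatrix}1&S_3\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\S_4&1\end{pmatrix}
\begin{pmatrix}a&0\\0&a^{-t}\end{pmatrix}
$$
where the $S_i$ are symmetric matrices over $R$ and $a\in\SL_n(R)$.
\end{theorem}

\begin{remark}
Three factors never suffice. Choose a residue field $F$ of $R$ with more than two elements. The group $G(F)$ is generated by root elements, so it is a quotient of $G(R)$. If an element $t$ of its torus equals $uvu'$ with $u,u'\in U(F)$ and $v\in U^-(F)$, then $v$ lies in the Borel subgroup. Hence $v=1$ and $t=1$. Since the torus is nontrivial, $G(F)\neq U(F)U^-(F)U(F)$, and the other order is symmetric.
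\end{remark}

Over $\Z$ the theorem has a geometric consequence. Call two flags {\bf transversal} if they are opposite modulo every prime. If $F_+,F_-$ are the standard opposite flags and $g=u_1v_1u_2v_2$, then the neighbors in the chain
$$
F_+,\quad u_1F_-,\quad u_1v_1F_+,\quad gF_-
$$
are transversal. So for $l\ge93$ any two complete isotropic flags of direct summands in the symplectic lattice $\Z^{2l}$ are joined in three transversal steps. Part (c) gives the same for Lagrangian summands from rank four on.

The proof cuts such a chain along a parabolic subgroup and completes the resulting smaller chains separately. In type $A$ we arrange the cut so that an arbitrary matrix can be moved from one diagonal block to another, which turns eight factors into four. In type $C$ we close the chain of Lagrangians by a tridiagonal matrix found with the Chebotarev theorem. Type $D$ follows by rank reduction, and type $B$ by comparing pure spinors in dimensions $2l+1$ and $2l+2$. We do not claim that the bounds $93$ and $15$ are optimal, and we do not determine the length in smaller ranks, in particular for the exceptional groups.

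Section \ref{sec: background} collects the results that we quote and two general position lemmas. Section \ref{sec: construction} contains the construction for $\SL_n(R)$. In Section \ref{sec: symplectic} we prove Theorem \ref{thm: main}(c), and in Section \ref{sec: spin} we treat the spin groups and deduce Theorem \ref{thm: main}(a,b).

\section{Background}
\label{sec: background}

Throughout, $R$ is an arithmetic ring. In particular, it is an infinite Dedekind domain with finite residue fields.

\subsection{Parabolic subgroups}

Consider a standard parabolic subgroup of $G$ with Levi subgroup $M$. Let $N$ and $N^-$ be the groups of $R$-points of its unipotent radical and of the opposite one. Put $U_M=U\cap M(R)$ and $U_M^-=U^-\cap M(R)$.

\begin{definition}
We write
$$
\CL(G)=UU^-UU^-,\qquad \CL(M)=U_MU_M^-U_MU_M^-,\qquad \CQ=NN^-NN^-.
$$
We abbreviate $\CL_n=\CL(\SL_n)$, and $\CL_n^r$ is the set of products of $r$ elements of $\CL_n$.
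\end{definition}

The set $\CL(G)$ is stable under multiplication by $U$ on the left and by $U^-$ on the right. The next lemma is the observation behind Tavgen's rank reduction \cite{T,VSS}.

\begin{lemma}
\label{lem: levi}
a) For $x\in M(R)$ we have $NN^-xNN^-=\CQ x=x\CQ$.

b) We have $\CL(G)=\CQ\cdot\CL(M)$.
\end{lemma}

\begin{proof}
The group $M(R)$ normalizes $N$ and $N^-$, which gives (a). For (b), write $U=NU_M$ and $U^-=N^-U_M^-$, and move the factors from $M(R)$ to the right.
\end{proof}

\subsection{Bounded generation}

An elementary matrix is one that differs from the identity in at most one entry, which is off the diagonal. We quote three facts.

\begin{theorem}
\label{thm: quoted}
a) \cite{BMS,M} If $l\ge3$, then $G(R)$ is generated by root elements.

b) \cite[Theorem 1.1]{MRS} If $K$ is a number field and $R$ has infinitely many units, then every element of $\SL_2(R)$ is a product of at most nine elementary matrices.

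c) \cite[Theorem A]{KPV} There is a constant $L$, independent of $R$, such that every element of $\SL_3(R)$ is a product of at most $L$ elementary matrices.
\end{theorem}

Part (c) is needed only for function fields.

\subsection{General position}

The next lemma is a well-known form of strong approximation away from codimension two. We include a proof.

\begin{lemma}
\label{lem: avoid}
Let $Z$ be a closed subscheme of $\mathbb{A}^k_R$ whose fiber over $K$ is empty or has codimension at least two. Assume that for every maximal ideal $\fp$ some point of $(R/\fp)^k$ lies outside $Z$. Let $f$ be a nonzero polynomial in $k$ variables over $K$. Then there is $y\in R^k$ such that $f(y)\neq0$ and $y\bmod\fp\notin Z$ for all $\fp$.
\end{lemma}

\begin{proof}
Choose $y_0\in R^k$ outside $Z_K$ with $f(y_0)\neq0$. The set $T$ of primes modulo which $y_0$ lies in $Z$ is finite. By the Chinese remainder theorem, the points of $R^k$ that avoid $Z$ modulo all primes of $T$ contain a coset of $I^{\oplus k}$ for a nonzero ideal $I$. So they are Zariski dense over $K$. The lines joining $y_0$ to points of $Z_{\overline K}$ sweep out a set of dimension less than $k$. Hence one of these points $y_1\ne y_0$ spans with $y_0$ a line $y(t)=y_0+t(y_1-y_0)$ that misses $Z_{\overline K}$.

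The equations of $Z$, restricted to this line, generate an ideal of $R[t]$ that contains a nonzero constant $c$. Choose $t\in R$ with $t\equiv1$ modulo the primes in $T$ and $t\equiv0$ modulo the other primes dividing $c$. Then $y(t)$ avoids $Z$ modulo every prime. There are infinitely many such $t$, and only finitely many of them have $f(y(t))=0$.
\end{proof}

\begin{definition}
A $p\times q$ matrix over $R$ has {\bf full rank} if it has rank $\min(p,q)$ modulo every maximal ideal.
\end{definition}

A matrix of full rank has a right inverse if $p\le q$ and a left inverse if $p\ge q$. The following is a matrix form of Bass's stable range condition \cite{Bass}.

\begin{lemma}
\label{lem: range}
Let $\binom{B}{D}$ be a matrix over $R$ with $q$ columns, of rank $q$ modulo every maximal ideal. If $B$ has $p\neq q$ rows, then $B+YD$ has full rank for some matrix $Y$ over $R$.
\end{lemma}

\begin{proof}
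Let $F$ be $K$ or a residue field, and let $W=\ker D\subset F^q$ have dimension $e$. On $W$ the map $B+YD$ agrees with $B$ and is injective. So $B+YD$ has maximal rank if and only if the induced map $F^q/W\to F^p/BW$ does. This $(p-e)\times(q-e)$ matrix is a surjective affine function of $Y$. Hence it has maximal rank for some $Y$ over $F$, and the locus where it does not is empty or has codimension $|p-q|+1\ge2$. Now apply Lemma \ref{lem: avoid}.
\end{proof}

\section{Construction}
\label{sec: construction}

In this section $G=\SL_n$, and we describe parabolic subgroups by their block sizes. For blocks $(p,q)$ we write
$$
g=\begin{pmatrix}A&B\\C&D\end{pmatrix},\quad
g^{-1}=\begin{pmatrix}A'&B'\\C'&D'\end{pmatrix},\quad
e^+(Y)=\begin{pmatrix}1&Y\\0&1\end{pmatrix},\quad
e^-(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix}.
$$
Multiplication by the last two matrices acts as follows:
\begin{align}
\label{eq: left}
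g\mapsto e^+(Y)g:&\qquad B\mapsto B+YD,\qquad B'\mapsto B'-A'Y,\\
\label{eq: right}
g\mapsto g\,e^-(X):&\qquad A\mapsto A+BX,\qquad D'\mapsto D'-XB'.
\end{align}
The operation \eqref{eq: right} does not change $B$ or $B'$. By Jacobi's identity $\det A=\det D'$, and if this is a unit then
\begin{equation}
\label{eq: gauss}
g=e^-(CA^{-1})\,\diag(A,b)\,e^+(A^{-1}B),\qquad b=D-CA^{-1}B=(D')^{-1}.
\end{equation}
Over a field, $B$ and $B'$ have the same rank. Indeed, if $W$ is the span of the last $q$ basis vectors, their kernels are $W\cap g^{-1}W$ and $W\cap gW$.

We begin with the classical reduction to a small block, compare \cite{DV}. Let $\CQ_{n,m}\subset\SL_n(R)$ be the set $\CQ$ for the blocks $(1,\ldots,1,m)$.

\begin{lemma}
\label{lem: stability}
For $n\ge m\ge2$, every $g\in\SL_n(R)$ lies in $\CQ_{n,m}\diag(1_{n-m},s)$ for some $s\in\SL_m(R)$. In particular, if $\SL_m(R)=\CL_m$ then $\SL_n(R)=\CL_n$.
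\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=m$ being trivial. Let $n>m$ and take the blocks $(1,n-1)$. By Lemma \ref{lem: range} and \eqref{eq: left} we can give the row $B$ full rank. Then \eqref{eq: right} makes $A=1$. By \eqref{eq: gauss} and Lemma \ref{lem: levi}(a), we get $g\in\CQ_{n,n-1}\diag(1,b)$ with $b\in\SL_{n-1}(R)$. The argument for Lemma \ref{lem: levi}(b) shows that $\CQ_{n,n-1}\diag(1,\CQ_{n-1,m})=\CQ_{n,m}$, so the induction hypothesis for $b$ proves the first claim. The second follows from Lemma \ref{lem: levi}(b).
\end{proof}

The next two lemmas are the main step. The first spends $m+1$ dimensions to place an identity matrix in a corner. The second uses that corner to move a matrix between two diagonal blocks.

\begin{lemma}
\label{lem: corner}
Let $g\in\SL_{3m+3}(R)$ and take the blocks $(2m+2,m+1)$. There is a matrix $h\in\SL_{2m+2}(R)$, whose upper right $m\times m$ corner is the identity, such that
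$$
g\in U\cdot N^-\diag(h,1_{m+1})N\cdot U^-.
$$
In particular, $h\in\CL_{2m+2}$ implies $g\in\CL_{3m+3}$.
\end{lemma}

\begin{proof}
Let $A'_1$ and $B'_1$ consist of the first $m+2$ rows of $A'$ and $B'$, and let $B'_2$ consist of the other $m$ rows of $B'$. The matrix $(B'_1\ A'_1)$ has rank $m+2$ modulo every maximal ideal, while $B'_1$ has $m+1$ columns. By \eqref{eq: left} and the transpose of Lemma \ref{lem: range}, we may assume that $B'_1$ has a left inverse.

Now $B'$, and therefore $B$, has rank $m+1$ modulo every maximal ideal. Let $B_1$ consist of the first $m$ rows of $B$. By Lemma \ref{lem: range}, after adding to these rows suitable combinations of the other rows of $B$, we may assume that $B_1$ has a right inverse. This step multiplies $g$ on the left by some $\diag(u,1_{m+1})\in U$, so it does not change $B'$.

Finally, apply \eqref{eq: right} with $X=(X_1\ X_2)$, where $X_1$ has $m+2$ columns and $X_2$ has $m$. The upper right $m\times m$ corner of $A$ changes by $B_1X_2$, and we choose $X_2$ to make it the identity. We then choose $X_1$ so that
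$$
D'-X_1B'_1-X_2B'_2=1_{m+1}.
$$
By \eqref{eq: gauss} we can take $h=A+BX$. The last claim follows from Lemma \ref{lem: levi}.
\end{proof}

\begin{lemma}
\label{lem: move}
Let $m\ge2$, and assume that the upper right $m\times m$ corner of $h\in\SL_{2m+2}(R)$ is the identity. Then there is $s\in\SL_m(R)$ such that $s\in\CL_m^2$ implies $h\in\CL_{2m+2}$.
\end{lemma}

\begin{proof}
Take the blocks $(m,m+2)$. The upper right block of $h$ is $B=(\beta\ \ 1_m)$, and $\iota=\binom{0}{1_m}$ is a right inverse of $B$. After multiplying $h$ on the right by $e^-(\iota(1-A))$, we may assume that $A=1$. Then
$$
h=e^-(C)\diag(1_m,b)\,e^+(B),\qquad b\in\SL_{m+2}(R).
$$
By Lemma \ref{lem: stability} we have $b\in\CQ_{m+2,m}\diag(1_2,s)$ for some $s\in\SL_m(R)$.

For any $c\in\SL_m(R)$, the matrix
$$
e^+(B)\,e^-(\iota(c-1))=\begin{pmatrix}c&B\\ \iota(c-1)&1_{m+2}\end{pmatrix}
$$
has Schur complement
$$
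1_{m+2}-\iota(1-c^{-1})B=\begin{pmatrix}1_2&0\\0&c^{-1}\end{pmatrix}v,
\qquad v=\begin{pmatrix}1_2&0\\(1-c)\beta&1_m\end{pmatrix}.
$$
So \eqref{eq: gauss} and Lemma \ref{lem: levi}(a) give
\begin{equation}
\label{eq: move}
h\in\CQ\cdot\diag\bigl(c,\ b\,\diag(1_2,c^{-1})\,v\bigr).
\end{equation}
Suppose that $s=s_1s_2$ with $s_1,s_2\in\CL_m$, and take $c=s_2$. Then
$$
b\,\diag(1_2,c^{-1})\in\CQ_{m+2,m}\diag(1_2,s_1)\subset\CL_{m+2}.
$$
Since $v$ is lower unitriangular, the two blocks in \eqref{eq: move} lie in $\CL_m$ and $\CL_{m+2}$. By Lemma \ref{lem: levi}(b) we get $h\in\CL_{2m+2}$.
\end{proof}

Lemmas \ref{lem: stability}, \ref{lem: corner} and \ref{lem: move} together give the following.

\begin{theorem}
\label{thm: halving}
If $m\ge2$ and $\SL_m(R)=\CL_m^2$, then $\SL_n(R)=\CL_n$ for all $n\ge3m+3$.
\end{theorem}

To find such an $m$ we spread a long product along the diagonal, an idea of Dennis and Vaserstein \cite{DV}.

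\begin{lemma}
\label{lem: spread}
If $g\in\CL_k^r$, then $\diag(1_{k(r-1)},g)\in\CL_{kr}$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r\ge2$ write $g=yz$ with $y\in\CL_k^{r-1}$ and $z\in\CL_k$. Then
$$
\diag(1_{k(r-1)},g)=\diag(1_{k(r-2)},y^{-1},y)\cdot\diag(1_{k(r-2)},y,z).
$$
Take the blocks $(k(r-1),k)$. The second factor lies in $\CL(M)$ by induction. The first lies in $\CQ$ by Whitehead's identity
$$
\diag(y^{-1},y)=e^+(y^{-1})\,e^-(1-y)\,e^+(-1)\,e^-(1-y^{-1}).
$$
Now apply Lemma \ref{lem: levi}(b).
\end{proof}

The next lemma is a restriction--corestriction argument with extensions of degrees two and three. It lets us use Theorem \ref{thm: quoted}(b) even when $R$ has finitely many units.

\begin{lemma}
\label{lem: transfer}
If $K$ is a number field and $g\in\SL_2(R)$, then $\diag(1_4,g)\in\CL_6^5$.
\end{lemma}

\begin{proof}
Choose a prime $p\equiv1\pmod{12}$ that is unramified in $K$. For $d\in\{2,3\}$ let $F$ be the subfield of degree $d$ of $\Q(\zeta_p)$. It is totally real and ramified only at $p$. Hence $F$ and $K$ are linearly disjoint and have coprime discriminants. It follows that $R'=R\otimes_{\Z}\mathcal O_F$ is the integral closure of $R$ in $KF$. This is an arithmetic ring with infinitely many units, so $g$ is a product of nine elementary matrices over $R'$.

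Let $\omega_1,\ldots,\omega_d$ be a $\Z$-basis of $\mathcal O_F$. The $R$-basis
$$
(\omega_1,0),\ (0,\omega_1),\ \ldots,\ (\omega_d,0),\ (0,\omega_d)
$$
of $(R')^2$ gives an embedding $\SL_2(R')\to\SL_{2d}(R)$ that sends $g$ to $\diag(g,\ldots,g)$. An elementary matrix goes to $1+Z$, where $Z$ is supported in odd rows and even columns, or in even rows and odd columns. Let $Z_+$ and $Z_-$ be the parts of $Z$ above and below the diagonal. Then $Z_+Z_-=Z_-Z_+=0$, so
$$
1+Z=(1+Z_+)(1+Z_-)=(1+Z_-)(1+Z_+)\in UU^-\cap U^-U.
$$
Therefore
$$
\diag(1_4,g)=\diag(g^{-1},g^{-1},1_2)\cdot\diag(g,g,g)
$$
is a product of $18$ elements of $UU^-\cap U^-U$. Write them alternately in the two orders and merge adjacent factors of the same kind. This leaves $19$ alternating factors starting with $U$, so the product lies in $\CL_6^5$.
\end{proof}

\begin{example}
For $R=\Z$, $p=13$ and $d=2$, take the basis $1,\omega$ with $\omega^2=\omega+3$. The upper elementary matrix with entry $x+y\omega$ goes to a product of two commuting matrices:
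$$
\begin{pmatrix}1&x&0&3y\\0&1&0&0\\0&y&1&x+y\\0&0&0&1\end{pmatrix}
=\begin{pmatrix}1&x&0&3y\\0&1&0&0\\0&0&1&x+y\\0&0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&y&1&0\\0&0&0&1\end{pmatrix}.
$$
\end{example}

\begin{theorem}
\label{thm: A}
We have $\SL_n(R)=\CL_n$ in each of the following cases:

1) $K$ is a number field and $n\ge93$.

2) $K$ is a number field, $R$ has infinitely many units and $n\ge15$.

3) $K$ is any global field and $n\ge9L+3$, with $L$ as in Theorem \ref{thm: quoted}(c).
\end{theorem}

\begin{proof}
By Theorem \ref{thm: halving}, it suffices to prove $\SL_m(R)=\CL_m^2$ for $m=30$, $m=4$ and $m=3L$ respectively. By Lemma \ref{lem: stability}, any element of $\SL_m(R)$ equals $x\diag(1_{m-2},g)$ with $x\in\CQ_{m,2}\subset\CL_m$ and $g\in\SL_2(R)$.

1) Lemmas \ref{lem: transfer} and \ref{lem: spread} give $\diag(1_{28},g)\in\CL_{30}$.

2) By Theorem \ref{thm: quoted}(b) we have $g=g_1g_2$ with $g_1\in\CL_2$ and $g_2\in\CL_2^2$. Then $x\diag(1_2,g_1)\in\CL_4$ by Lemma \ref{lem: levi}(b), and $\diag(1_2,g_2)\in\CL_4$ by Lemma \ref{lem: spread}.

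3) We have $\diag(1,g)\in\CL_3^L$, so $\diag(1_{3L-2},g)\in\CL_{3L}$ by Lemma \ref{lem: spread}.
\end{proof}

\section{Symplectic groups}
\label{sec: symplectic}

We write $g\in\Sp_{2n}(R)$ in $n\times n$ blocks $A,B,C,D$ as above. The matrices $AB^t$ and $D^tB$ are symmetric. We use the Siegel parabolic subgroup. Thus $N$ and $N^-$ consist of the matrices $e^{\pm}(X)$ with $X$ symmetric, and $M$ consists of the matrices $\mu(a)=\diag(a,a^{-t})$ with $a\in\GL_n$. Put
$$
\Omega=\CQ\cdot\mu(\SL_n(R)).
$$
By Lemma \ref{lem: levi}(a), the set $\Omega$ is stable under multiplication by $N$ on the left, by $N^-$ on the right, and by $\mu(\SL_n(R))$ on either side. We call two matrices {\bf equivalent} if they are related by these operations. By \eqref{eq: gauss}, every symplectic matrix with $\det A=1$ lies in $\Omega$.

\begin{lemma}
\label{lem: normal form}
Let $n\ge2$. Every $g\in\Sp_{2n}(R)$ is equivalent to a matrix with
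$$
A=\diag(0,\ldots,0,a),\qquad B=\diag(1,\ldots,1,b),
$$
where $b\neq0$ and $aR+bR=R$.
\end{lemma}

\begin{proof}
We first study the corank of $B+YD$ for symmetric $Y$ over a field $F$. Multiplying $g$ on both sides by elements of $M(F)$ changes $Y$ by a linear substitution, so we may assume $D=\diag(1_r,0)$. Since $D^tB$ is symmetric and $\binom BD$ has rank $n$, we get
$$
B+YD=\begin{pmatrix}B_{11}+Y_{11}&0\\ *&B_{22}\end{pmatrix}
$$
with $B_{11}$ symmetric and $B_{22}$ invertible. So the corank of $B+YD$ is that of the arbitrary symmetric $r\times r$ matrix $B_{11}+Y_{11}$. It is zero for some $Y$ over $F$, and it is at least two on a locus that is empty or of codimension three.

By Lemma \ref{lem: avoid} and \eqref{eq: left}, we may therefore assume that $b=\det B\neq0$ and that $B$ has corank at most one modulo every maximal ideal. The cokernel of $B$ is then a cyclic torsion module, so it is isomorphic to $R/bR$. The quotient map $R^n\to R/bR$ is given by a unimodular row over the finite ring $R/bR$. Elementary matrices take this row to $(0,\ldots,0,1)$, and they lift to $R$. Hence the image of $uB$ is $R^{n-1}\oplus bR$ for some $u\in\SL_n(R)$. This means that $uB=\diag(1,\ldots,1,b)\,w$ for a matrix $w$ over $R$, and $\det w=1$. Replacing $g$ by $\mu(u)\,g\,\mu(w^t)$, we get $B=\diag(1,\ldots,1,b)$.

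Since $AB^t$ is symmetric, we now have
$$
A=\begin{pmatrix}A_{11}&x\\ bx^t&a\end{pmatrix}
=\begin{pmatrix}0&0\\0&a\end{pmatrix}+B\begin{pmatrix}A_{11}&x\\x^t&0\end{pmatrix}
$$
with $A_{11}$ symmetric. The operation \eqref{eq: right} removes the second summand. After that, all entries of the $n$-th row of $g$ other than $a$ and $b$ vanish, so $aR+bR=R$.
\end{proof}

For a square matrix $X$, let $X^\circ$ be obtained by deleting its last row and column. For $A$ and $B$ as in Lemma \ref{lem: normal form}, linearity in the last row gives
\begin{equation}
\label{eq: det}
\det(A+BX)=a\det X^\circ+b\det X.
\end{equation}
We solve the equation $\det(A+BX)=1$ with a tridiagonal $X$. The passage from a division chain to a tridiagonal matrix is classical, see \cite{BL}. Ending the chain with a square is in the spirit of the extraction of roots of Mennicke symbols in \cite{BMS,CK}.

\begin{lemma}
\label{lem: chain}
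Let $b\neq0$ and $aR+bR=R$. Then there are $r_0,r_1,r_2,r_3,z\in R$ such that
$$
br_0+ar_1=1,\qquad r_0+r_2\in r_1R,\qquad r_1+r_3\in r_2R,\qquad r_2+z^2\in r_3R.
$$
\end{lemma}

\begin{proof}
The first equation determines $r_1$ only modulo $b$, so it has a solution with $r_1\neq0$. Let $r_2\equiv-r_0\pmod{r_1}$ be nonzero. It is prime to $r_1$.

Let $H/K$ be the ray class field of $R$ modulo $r_2$. This is a finite abelian extension in which the places of $S$ split completely, and it is unramified at the primes of $R$ not dividing $r_2$. A prime of $R$ not dividing $r_2$ has the same Artin symbol in $H$ as the ideal $r_1R$ exactly when it has a generator $r_3\equiv-r_1\pmod{r_2}$. Such primes exist by the Chebotarev theorem. In characteristic two every element of the finite field $R/r_3R$ is a square, and we are done.

Assume that the characteristic is not two. It is enough to choose $r_1,r_2$ so that $E=K(\sqrt{-r_2})$ is not contained in $H$. Indeed, then
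$$
\mathrm{Gal}(HE/K)=\mathrm{Gal}(H/K)\times\mathrm{Gal}(E/K),
$$
and by the Chebotarev theorem we can also require that the prime $r_3R$ splits in $E$. In that case $-r_2$ is a square modulo $r_3$. There are two cases.

1) The set $S$ contains a place $v$ that is not complex. Choose $y\in R$ that is not a square in $K_v$, and $w\in R$ with $|w|_v>1$. Put
$$
r_2=-r_0-y\,(r_1w^j)^2.
$$
For large $j$, the element $-r_2$ is $y$ times a nonzero square in $K_v$. So $v$ does not split in $E$, and $E\not\subset H$.

2) All places of $S$ are complex. Then $R$ has a prime $\fp$ dividing $2$. We can choose $r_1\notin\fp$: this is automatic if $b\in\fp$, and otherwise we change $r_1$ by a multiple of $b$. By the Chinese remainder theorem we can then choose $r_2\equiv-r_0\pmod{r_1}$ with $1+r_2\in\fp\setminus\fp^2$. The element $\sqrt{-r_2}-1$ is a root of $t^2+2t+(1+r_2)$, which is an Eisenstein polynomial at $\fp$. So $E$ is ramified at $\fp$. Since $r_2\notin\fp$, we again have $E\not\subset H$.
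\end{proof}

\begin{lemma}
\label{lem: tridiagonal}
Let $b\neq0$ and $aR+bR=R$. Then there is a symmetric $4\times4$ matrix $T$ over $R$ such that $a\det T^\circ+b\det T=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: chain} we can write
$$
r_2=t_3r_3-z^2,\qquad r_1=t_2r_2-r_3,\qquad r_0=t_1r_1-r_2
$$
with $t_i\in R$. By the three-term recurrence for tridiagonal determinants, the leading principal minors of
$$
T=\begin{pmatrix}r_3&z&0&0\\z&t_3&1&0\\0&1&t_2&1\\0&0&1&t_1\end{pmatrix}
$$
are $r_3,r_2,r_1,r_0$. Hence $a\det T^\circ+b\det T=ar_1+br_0=1$.
\end{proof}

\begin{example}
For $R=\Z$ and $(a,b)=(5,7)$ we can take $(r_0,r_1,r_2,r_3)=(-2,3,5,7)$ and $z=3$. This gives
$$
T=\begin{pmatrix}7&3&0&0\\3&2&1&0\\0&1&2&1\\0&0&1&1\end{pmatrix},\qquad
5\det T^\circ+7\det T=5\cdot3+7\cdot(-2)=1.
$$
\end{example}

The first claim of the next theorem is Theorem \ref{thm: main}(c).

\begin{theorem}
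\label{thm: C}
For $n\ge4$ we have $\Sp_{2n}(R)=\Omega$. If moreover $\SL_n(R)=\CL_n$, then $\Sp_{2n}(R)=\CL(\Sp_{2n})$.
\end{theorem}

\begin{proof}
We may assume that $g$ is as in Lemma \ref{lem: normal form}. Let $X=\diag(1_{n-4},T)$ with $T$ as in Lemma \ref{lem: tridiagonal}. By \eqref{eq: det}, the upper left block of $g\,e^-(X)$ has determinant one, so $g\in\Omega$. If $\SL_n(R)=\CL_n$, then $\mu(\SL_n(R))=\CL(M)$, and the second claim follows from Lemma \ref{lem: levi}(b).
\end{proof}

\section{Spin groups}
\label{sec: spin}

All spin groups below are split. In type $D$ we only need Tavgen's rank reduction \cite{T,VSS}, whose proof we recall.

\begin{lemma}
\label{lem: D}
If $l\ge4$ and $\SL_l(R)=\CL_l$, then $\Spin_{2l}(R)=\CL(\Spin_{2l})$.
\end{lemma}

\begin{proof}
Deleting either spinor node of the diagram $D_l$ gives a Levi subgroup with derived group $\SL_l$. For each of the two, Lemma \ref{lem: levi}(b) gives $\CL(\Spin_{2l})=\CQ\cdot\SL_l(R)$. So $\CL(\Spin_{2l})$ is stable under right multiplication by both copies of $\SL_l(R)$. Together they contain the root subgroups of all simple roots and their negatives. By Theorem \ref{thm: quoted}(a) they generate $\Spin_{2l}(R)$.
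\end{proof}

This argument does not apply to type $B$, where the short simple root lies in no large subdiagram of type $A$. Instead we use the standard embedding
$$
G=\Spin_{2l+1}\subset\widehat G=\Spin_{2l+2}.
$$
For $i\ne j$, both at most $l$, it preserves the root elements $x_{\pm\varepsilon_i\pm\varepsilon_j}(t)$. For a short root $\alpha=\pm\varepsilon_i$ it gives
\begin{equation}
\label{eq: short}
x_{\alpha}(t)=x_{\alpha-\varepsilon_{l+1}}(\pm t)\,x_{\alpha+\varepsilon_{l+1}}(\pm t),
\end{equation}
with signs that depend only on $\alpha$. In $G$ we take the parabolic subgroup whose Levi subgroup $M$ has the roots $\varepsilon_i-\varepsilon_j$ and derived group $\SL_l$. The group $N$ has the roots $\varepsilon_i$ and $\varepsilon_i+\varepsilon_j$. In $\widehat G$ we let $\Gamma\cong\SL_{l+1}(R)$ be the subgroup with the roots $\varepsilon_i-\varepsilon_j$ for $i,j\le l+1$, and we write $\widehat U,\widehat U^-$ for the unitriangular subgroups.

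\begin{lemma}
\label{lem: fold}
We have $\widehat U\subset\Gamma N$ and $\widehat U^-\subset N^-\Gamma$.
\end{lemma}

\begin{proof}
Let $Z\subset N$ be generated by the elements $x_{\varepsilon_i+\varepsilon_j}(t)$ with $i<j\le l$. Every element of $\widehat U$ lies in $\Gamma\cdot\prod_i x_{\varepsilon_i+\varepsilon_{l+1}}(t_i)\cdot Z$ for some $t_1,\ldots,t_l\in R$. By the Chevalley commutator formula, the elements $x_{\varepsilon_i\pm\varepsilon_{l+1}}(t)$ centralize $Z$ and commute with each other modulo $Z$. So \eqref{eq: short} gives, for suitable signs,
$$
\prod_i x_{\varepsilon_i+\varepsilon_{l+1}}(t_i)\in
\prod_i x_{\varepsilon_i-\varepsilon_{l+1}}(\pm t_i)\cdot\prod_i x_{\varepsilon_i}(\pm t_i)\cdot Z\subset\Gamma N.
$$
This proves the first inclusion. The same argument for negative roots gives $\widehat U^-\subset\Gamma N^-$, and taking inverses proves the second.
\end{proof}

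Consider the half-spin representation of $\widehat G$ with highest weight $\frac12(\varepsilon_1+\cdots+\varepsilon_{l+1})$ and highest weight vector $v_+$. Its restriction to $G$ is the spin representation. Let $\Delta(g)$ be the coefficient of $v_+$ in the weight decomposition of $gv_+$. The function $\Delta$ is invariant under multiplication by $\widehat U^-$ on the left, by $\widehat U$ on the right, and by $\Gamma$ on either side.

\begin{lemma}
\label{lem: big cell}
If $g\in G(R)$ and $\Delta(g)=1$, then $g\in N^-\,\SL_l(R)\,N$.
\end{lemma}

\begin{proof}
The big cell of our parabolic subgroup is an open subscheme of $G$ whose set of $R$-points is $N^-M(R)N$. Over any field, the Bruhat decomposition shows that its points are those where $\Delta\neq0$. So it is the open subscheme on which $\Delta$ is invertible, and $g\in N^-xN$ for some $x\in M(R)$ with $\Delta(x)=1$. On $M$, the function $\Delta$ is the character given by the fundamental weight of the deleted node. Since $G$ is simply connected, its kernel is the derived group $\SL_l$.
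\end{proof}

\begin{theorem}
\label{thm: B}
If $l\ge3$ and $\SL_l(R)=\CL_l$, then $\Spin_{2l+1}(R)=\CL(\Spin_{2l+1})$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem: stability} we have $\SL_{l+1}(R)=\CL_{l+1}$, so $\widehat G(R)=\CL(\widehat G)$ by Lemma \ref{lem: D}. Write a given $g\in G(R)$ as $u_1v_1u_2v_2$ with $u_i\in\widehat U$ and $v_i\in\widehat U^-$. Then
$$
\Delta(u_1^{-1}gv_2^{-1})=\Delta(v_1u_2)=1.
$$
By Lemma \ref{lem: fold} we have $u_1^{-1}\in\Gamma x$ and $v_2^{-1}\in y\Gamma$ for some $x\in N$ and $y\in N^-$. Hence $\Delta(xgy)=1$. Since $xgy\in G(R)$, Lemmas \ref{lem: big cell} and \ref{lem: levi} give
$$
g\in NN^-\,\SL_l(R)\,NN^-=\CQ\cdot\CL(M)=\CL(G).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(a,b)]
Put $l_0=9L+3$. In each case $l>8$, so $G$ has type $A_l$, $B_l$, $C_l$ or $D_l$. By Theorem \ref{thm: A} we have $\SL_n(R)=\CL_n$ for all $n\ge l$, which settles type $A_l$. Types $B_l$, $C_l$ and $D_l$ follow from Theorem \ref{thm: B}, Theorem \ref{thm: C} and Lemma \ref{lem: D}.
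\end{proof}

\end{document}
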